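\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{problem}[theorem]{PROBLEM}

\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\did}{\ang d}
\newcommand{\bdf}{[\neq]}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\lab}[1]{\|#1\|}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ld}{\LL^{\ang n}_{[d]}}
\newcommand{\Lb}{\LL^{\ang n}_{\Box}}
\newcommand{\kud}{S4DT$_1$S}
\DeclareMathOperator{\cl}{cl}

\title{A short proof of strong completeness\\ over 0-dimensional metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldblatt and Hodkinson proved compactness and strong completeness theorems for
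modal languages with the universal modality over 0-dimensional dense-in-themselves
metric spaces. We derive these theorems from one elementary construction, without
using any earlier topological completeness theorem. The same proof settles the cases
of compactness for the difference and counting modalities that they left open.
\end{abstract}

\section{Introduction}

In topological semantics a modal formula denotes a subset of a space. The connective
$\Diamond$ is read as closure, and the more expressive $\did$ forms the set of limit
points. Their duals are $\Box$ and $[d]$. A deductive system is \emph{complete} over a
space if each consistent formula can be satisfied there. It is \emph{strongly complete}
if each consistent set of formulas can be satisfied there at a single point.

\subsection{Some history}

The completeness of S4 over dense-in-themselves metric spaces is due to McKinsey and
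Tarski \cite{MT} in the separable case and to Rasiowa and Sikorski \cite{RS} in general.
Strong completeness was obtained by Gerhardt \cite{Ger} for the rationals, and by
Kremer \cite{Kre} for all these spaces.

Once the universal modality $\forall$ or the difference modality $\bdf$ is added, the
logic depends on the space. For 0-dimensional dense-in-themselves metric spaces,
Kudinov \cite{Kud} proved completeness of the system \kud, and Goldblatt and Hodkinson
\cite{GH16} that of S4U and KD4U. In \cite{GH}, the latter authors went on to strong
completeness, by way of two compactness theorems with unrelated proofs. The one for
non-compact spaces rests on a dissection theorem in the style of Tarski, obtained with
the help of paracompactness. The one for the Cantor set passes through a theory of
two-sorted structures and their ultrafilter extensions.

\subsection{The work of this paper}

Let $X$ be a 0-dimensional dense-in-itself metric space, not necessarily separable.
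We prove the following (corollaries~\ref{cor:noncompact} and~\ref{cor:all}).
\begin{enumerate}
\item The language with $\Box$ and the counting modalities $\ang n$ is compact over
$X$. The systems S4U and \kud\ are sound and strongly complete over $X$.
\item If $X$ is not compact, the language with $[d]$ and the counting modalities is
compact over $X$, and KD4U is sound and strongly complete over $X$.
\end{enumerate}
These statements contain the compactness theorems \cite[theorems 4.7, 5.13]{GH} and
the strong completeness theorems \cite[corollaries 4.8, 5.14, 5.15]{GH}. They also
give the starred entries of table~\ref{tab}, which were left open there. The negative
results of \cite{GH} have short separate proofs, which we do not repeat. One of them,
\cite[theorem 5.1]{GH}, supplies the last row of the table.

\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\hline
&& $\forall$ & $\bdf$ & $\ang n$\\
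\hline
$\Box$ & $X$ non-compact & yes & yes$^*$ & yes$^*$\\
       & $X$ the Cantor set & yes & yes & yes\\
$[d]$  & $X$ non-compact & yes & yes$^*$ & yes$^*$\\
       & $X$ the Cantor set & no & no & no\\
\hline
\end{tabular}
\caption{Is the language compact over $X$?}\label{tab}
\end{table}

The proof starts with a countable Kripke model (\S\ref{sec:kripke}). Any one of its
worlds, with its successors, can be spread over any non-empty open set
(theorem~\ref{thm:local}). So we give each world an open set of its own. In a
non-compact space these sets can be chosen to cover the space. In the Cantor set some
points are left over, and we arrange that they are limits of theories of worlds.

Several ideas are borrowed. The tree of open sets labelled by worlds, the sparse sets,
and the passage to a limit along infinite branches come from \cite{Kre} and
\cite[\S4]{GH}. The clopen rings around a point come from Kudinov's proof of
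\cite[theorem 36]{Kud} for finite frames. The tools of \S\ref{sec:kripke} are standard.

There are two main savings. First, we let many children of a node carry the same
world. The children then need not have a common boundary, and rings can replace the
dissection theorem. Second, the Cantor set is handled by the same construction,
followed by taking a closure in a product space. In addition, the completeness
theorems of \cite{GH16,Kud}, which are inputs to \cite{GH}, are not needed.

\section{Basic definitions}

\subsection{Spaces}

Spaces are non-empty. A metric space $(X,d)$ is \emph{dense in itself} if it has no
isolated points, and \emph{0-dimensional} if its clopen sets form a base. Both
properties pass to non-empty open subspaces. We write $N_\varepsilon(x)$ for the open
ball of radius $\varepsilon$ about $x$, and $\did A$ for the set of limit points of
$A\subseteq X$. The set $\did A$ is closed, and $\cl A=A\cup\did A$. A set is
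\emph{$\varepsilon$-sparse} if distinct points of it are at distance at least
$\varepsilon$. For $\varepsilon>0$, such a set has no limit points.

\subsection{Languages and semantics}

The formulas of $\Ld$ are built from a countably infinite set of atoms and $\top$,
using $\neg$, $\wedge$, and the unary connectives $\did$ and $\ang n$ ($n<\omega$).
A \emph{topological model} $(X,g)$ assigns a set $g(p)\subseteq X$ to each atom $p$.
The set $\sem\varphi$ of points satisfying $\varphi$ is given by $\sem p=g(p)$, the
boolean clauses, and
\[
\sem{\did\varphi}=\did\sem\varphi,\qquad
\sem{\ang n\varphi}=
\begin{cases}X&\text{if $\sem\varphi$ has more than $n$ elements,}\\
\emptyset&\text{otherwise.}\end{cases}
\]
We use the abbreviations
\[
\Diamond\varphi=\varphi\vee\did\varphi,\qquad
\exists\varphi=\ang0\varphi,\qquad
\ang{\neq}\varphi=\ang1\varphi\vee(\neg\varphi\wedge\ang0\varphi),
\]
and write $[d],\Box,\forall,\bdf$ for the duals of $\did,\Diamond,\exists,\ang\neq$.
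Thus $\Diamond$ denotes closure and $\ang\neq$ means `at some other point'.
Sublanguages are named by their connectives. In particular, $\Lb$ is generated using
$\neg,\wedge,\Diamond$ and the $\ang n$, and it includes $\LL^\forall_\Box$ and
$\LL^{\bdf}_\Box$.

In a \emph{Kripke model} $M=(W,R,h)$, the formula $\did\varphi$ is true at $w$ if
$\varphi$ is true at some world in $R(w)=\{v:R(w,v)\}$. The formula $\ang n\varphi$ is
true if $\varphi$ is true at more than $n$ worlds. Note that $\Diamond$ is then
interpreted by the reflexive closure of $R$.

A set of formulas is \emph{satisfiable} in a model if all its members are true at one
point, and satisfiable in a space $X$ if it is satisfiable in some model $(X,g)$.
A language is \emph{compact over $X$} if a set of its formulas is satisfiable in $X$
whenever each finite subset is.

\subsection{Deductive systems}

Each of our systems is the least normal bimodal logic containing the axioms listed.
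\begin{itemize}
\item S4U, in $\LL^\forall_\Box$: the S4 axioms for $\Box$, the S5 axioms for
$\forall$, and $\forall p\to\Box p$.
\item KD4U, in $\LL^\forall_{[d]}$: $\did\top$, $[d]p\to[d][d]p$, the S5 axioms for
$\forall$, and $\forall p\to[d]p$.
\item \kud, in $\LL^{\bdf}_\Box$: the S4 axioms for $\Box$, and
\[
p\to\bdf\ang\neq p,\quad p\wedge\bdf p\to\Box p\wedge\bdf\bdf p,\quad
\bdf p\to\bdf\Box p,\quad \bdf p\to\Diamond p.
\]
\end{itemize}
A set of formulas is \emph{consistent} if no finite conjunction of its members is
refutable. All three systems are sound over every dense-in-itself metric space $X$.
This is a direct check, using that $\did X=X$, that $\did\did A\subseteq\did A$, and
that each $X\setminus\{x\}$ is open and dense.

\section{Kripke models}\label{sec:kripke}

A set with a limit point is infinite. The Kripke models we need imitate this.

\begin{definition}
A Kripke model $(W,R,h)$ is \emph{admissible} if $R$ is transitive and serial (each
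$R(w)$ is non-empty), and any formula true at a world in some $R(w)$ is true at
infinitely many worlds.
\end{definition}

The last condition says that all formulas $\did\varphi\to\ang n\varphi$ hold
everywhere. Taking $\varphi=\top$ shows that an admissible model is infinite.

\begin{lemma}\label{lem:fs}
Let $X$ be a dense-in-itself metric space. If each finite subset of
$\Sigma\subseteq\Ld$ is satisfiable in $X$, then $\Sigma$ is satisfiable in a
countable admissible model.
\end{lemma}

\begin{proof}
Given a model $(X,g)$, we form its ultrafilter model $M=(W,R,h)$, as in the
J\'onsson--Tarski representation \cite[\S5.3]{BRV}. So $W$ is the set of ultrafilters
on $X$, $h(p)=\{u:g(p)\in u\}$, and $R(u,v)$ holds iff $\did A\in u$ for all $A\in v$.
Then
\[
\did A\in u\iff A\in v\text{ for some }v\in R(u).
\]
(For $\Rightarrow$, take $v$ containing $A$ and disjoint from the ideal
$\{B:\did B\notin u\}$.) Also, $A$ belongs to more than $n$ ultrafilters iff $|A|>n$.
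By induction, $M,u\models\varphi$ iff $\sem\varphi\in u$. So whatever is satisfiable
in $(X,g)$ is satisfiable in $M$, at a principal ultrafilter.

The relation $R$ is serial since $\did X=X$, and transitive since
$\did\did A\subseteq\did A$. The formulas $\did\varphi\to\ang n\varphi$ hold throughout
$(X,g)$, and hence throughout $M$. So $M$ is admissible.

Thus each finite subset of $\Sigma$ is satisfiable in an admissible model. Truth of a
formula at a world is expressible in first-order logic with equality, and so
admissibility is expressed by a countable first-order theory. First-order compactness
and the L\"owenheim--Skolem theorem finish the proof.
\end{proof}

\begin{lemma}\label{lem:cons}
A set $\Sigma$ that is consistent in S4U, KD4U or \kud\ is satisfiable in a countable
admissible model.
\end{lemma}

\begin{proof}
The axioms are Sahlqvist formulas, so the canonical frame satisfies their first-order
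correspondents \cite[theorems 3.54, 4.42]{BRV}. Take the submodel of the canonical
model generated by a world containing $\Sigma$, and then a countable elementary
submodel containing that world. This gives a countable model $(V,Q,D,h)$ of $\Sigma$,
in which $Q$ interprets $\Box$ or $[d]$, and $D$ interprets $\forall$ or $\bdf$.

For S4U and KD4U, we have $D=V\times V$, and $Q$ is serial and transitive. For S4U it
is also reflexive. The disjoint union of $\omega$ copies of $(V,Q,h)$ is admissible
and satisfies~$\Sigma$.

For \kud, we have:
\begin{enumerate}
\item[(a)] $Q$ is reflexive and transitive,
\item[(b)] $D$ is symmetric and holds between any two distinct worlds,
\item[(c)] $D(a,b)$ and $Q(b,c)$ imply $D(a,c)$,
\item[(d)] $Q\cap D$ is serial.
\end{enumerate}
We copy the $D$-reflexive worlds, as is usual for $\bdf$ (cf.\ \cite{Kud}). Let
\[
W=\{(a,i)\in V\times\omega: i=0\text{ or }D(a,a)\},\qquad
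R((a,i),(b,j))\iff(a,b)\in Q\cap D,
\]
and give $(a,i)$ the atoms of $a$. Then $R$ is serial by (d), and transitive by (a)
and (c). For each $w=(a,i)$, the projection $W\to V$ maps $\{w\}\cup R(w)$ onto $Q(a)$
and $W\setminus\{w\}$ onto $D(a)$, by (a) and (b). So it preserves the truth of
$\LL^{\bdf}_\Box$-formulas, and the new model satisfies $\Sigma$. Finally, if
$R((a,i),(b,j))$, then $D(b,a)$ and $Q(a,b)$, so $D(b,b)$ by (c). Hence $b$ has
infinitely many copies. Any two are exchanged by an automorphism, so they satisfy the
same formulas. The model is therefore admissible.
\end{proof}

\section{Non-compact spaces}

In this section, $X$ is a 0-dimensional dense-in-itself metric space. It may be
compact unless we say otherwise.

\subsection{Topology}

\begin{lemma}\label{lem:rings}
Let $G\subseteq X$ be open, let $Z\subseteq G$ be $\varepsilon$-sparse for some
$\varepsilon>0$, and let $I$ be a non-empty countable set. Then $G\setminus Z$ can be
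partitioned into non-empty open sets, each coloured by an element of $I$, so that every
neighbourhood of a point of $Z$ includes parts of all colours.
\end{lemma}

\begin{proof}
For each $z\in Z$, choose clopen neighbourhoods
$K_{z,0}\supsetneq K_{z,1}\supsetneq\cdots$ of $z$ with
$K_{z,i}\subseteq G\cap N_{\varepsilon/(i+3)}(z)$. They can be made to decrease
strictly because $z$ is not isolated. The sets $K_{z,0}$ are closed and at distance at
least $\varepsilon/3$ from one another, so their union $K$ is closed. The parts are
the rings $K_{z,i}\setminus K_{z,i+1}$, together with $G\setminus K$ if it is
non-empty. Take $s:\omega\to I$ attaining each value infinitely often, and give the
$i$th ring about each $z$ the colour $s(i)$. Give $G\setminus K$ any colour. This
works because a neighbourhood of $z$ includes all but finitely many rings about $z$.
\end{proof}

The next lemma is also in \cite[theorem 4.4]{GH}. Here is a direct proof.

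\begin{lemma}\label{lem:partition}
If $X$ is not compact, it can be partitioned into $\omega$ non-empty open sets.
\end{lemma}

\begin{proof}
There is a set $Z=\{z_0,z_1,\ldots\}$ of distinct points with no limit point. Choose
recursively a clopen neighbourhood $K_n\subseteq N_{2^{-n}}(z_n)$ of $z_n$ that misses
the closed set $(Z\setminus\{z_n\})\cup\bigcup_{m<n}K_m$. Let $K=\bigcup_nK_n$. If
$x\in\cl K\setminus K$, then each ball about $x$ meets infinitely many $K_n$, which
makes $x$ a limit point of $Z$. So $K$ is closed, and
$K_0\cup(X\setminus K),K_1,K_2,\ldots$ is the required partition.
\end{proof}

\subsection{Logic}\label{ss:logic}

Fix a countable admissible model $M=(W,R,h)$, and let $t(w)$ be the set of
$\Ld$-formulas true at $w$. We identify sets of formulas with points of the product
space $\{0,1\}^{\Ld}$. The closure $S$ of $\{t(w):w\in W\}$ in this space is compact,
metrisable and 0-dimensional. Its members are called \emph{types}. On any finite set
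of formulas, a type agrees with some $t(w)$. So types respect the boolean connectives,
and a type contains $\ang n\varphi$ iff this formula is true in $M$.

A \emph{labelling} of a space $Y$ assigns a type $\Gamma_y$ to each $y\in Y$. Given a
labelling, we put
\[
\lab\varphi=\{y\in Y:\varphi\in\Gamma_y\}.
\]
The labelling is \emph{exact} if there are distinct points $c_w\in Y$ ($w\in W$) with
$\Gamma_{c_w}=t(w)$, such that each formula in the label of any other point is true at
infinitely many worlds.

\begin{lemma}[truth lemma]\label{lem:truth}
Given an exact labelling of $Y$, let $g(p)=\lab p$ for each atom~$p$.
\begin{enumerate}
\item If $\lab{\did\varphi}=\did\lab\varphi$ for all $\varphi$, then
$\sem\varphi=\lab\varphi$ in $(Y,g)$ for all $\varphi\in\Ld$.
\item If $\lab{\Diamond\varphi}=\cl\lab\varphi$ for all $\varphi$, then
$\sem\varphi=\lab\varphi$ in $(Y,g)$ for all $\varphi\in\Lb$.
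\end{enumerate}
So in each case, $c_w$ and $w$ satisfy the same formulas of the language concerned.
\end{lemma}

\begin{proof}
We use induction on formulas. Only the case $\ang n\varphi$ is not immediate. By
exactness, $\lab\varphi$ includes $\{c_w:M,w\models\varphi\}$, and equals this set
when the latter is finite. So $\sem\varphi=\lab\varphi$ has more than $n$ elements iff
$\ang n\varphi$ is true in $M$. If so, $\sem{\ang n\varphi}$ and $\lab{\ang n\varphi}$
are both $Y$. If not, both are empty.
\end{proof}

We come to the construction on which everything rests.

\begin{theorem}\label{thm:local}
For each $w\in W$, there are a labelling of $X$ and a point $c\in X$ such that:
\begin{enumerate}
\item $\Gamma_c=t(w)$,
\item for $x\neq c$, each formula in $\Gamma_x$ is true at some world in $R(w)$,
\item $\lab{\did\varphi}=\did\lab\varphi$ for every formula $\varphi$.
\end{enumerate}
\end{theorem}

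\begin{proof}
\emph{Step 1: cells.} We build a tree of non-empty open sets, called \emph{cells}.
Each cell $G$ has a world $w_G$ and a non-empty sparse subset $Z_G$, its \emph{core}.
The root is $X$, with world $w$ and core $\{c\}$, where $c$ is any point. To obtain
the children of a cell $G$, partition $G\setminus Z_G$ by lemma~\ref{lem:rings}, with
$I=R(w_G)$. The world of a child is its colour. The core of a cell of depth $n\geq1$
is any maximal $1/n$-sparse subset of it, which exists by Zorn's lemma. By maximality,
the core is non-empty and every point of the cell is within $1/n$ of some point of it.

\medskip\noindent\emph{Step 2: labels.} Follow a point $x$ down the tree. If it reaches
a core $Z_G$, it lies in no deeper cell, and we put $\Gamma_x=t(w_G)$. Otherwise, $x$
lies in an infinite branch $G_0\supset G_1\supset\cdots$. We then let $\Gamma_x$ be
any cluster point of the sequence $t(w_{G_n})$ in the compact space $S$. So each
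formula in $\Gamma_x$ is true at $w_{G_n}$ for infinitely many $n$.

Since $R$ is transitive, the worlds of all proper descendants of a cell $G$ lie in
$R(w_G)$. Hence
\begin{equation}\label{e:down}
\text{if $x\in G\setminus Z_G$, each formula in $\Gamma_x$ is true at some world in
$R(w_G)$.}
\end{equation}
Parts 1 and 2 follow. It remains to check part 3.

\medskip\noindent\emph{Step 3: verification.} Suppose that
$\did\varphi\notin\Gamma_x$. Then $\did\varphi$ is false at $w_G$ for some cell $G$
containing $x$. By \eqref{e:down}, $G\cap\lab\varphi\subseteq Z_G$. As $G$ is a
neighbourhood of $x$ and $Z_G$ has no limit points, $x\notin\did\lab\varphi$.

Suppose that $\did\varphi\in\Gamma_x$, and first that $x$ lies in a core $Z_G$. Then
$\varphi$ is true at some $v\in R(w_G)$. Every neighbourhood of $x$ includes a child
$H$ of $G$ with $w_H=v$, and $\emptyset\neq Z_H\subseteq\lab\varphi\setminus\{x\}$.
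So $x\in\did\lab\varphi$.

If instead $x$ lies in an infinite branch $(G_n)$, then $\did\varphi$ is true at
$w_{G_n}$ for infinitely many $n\geq1$. For each such $n$, there is a point of
$Z_{G_n}$ within $1/n$ of $x$, and it belongs to $\did\lab\varphi$ by the previous
paragraph. Since $\did\lab\varphi$ is closed, it contains $x$.
\end{proof}

\begin{theorem}\label{thm:noncompact}
If $X$ is not compact, every set of $\Ld$-formulas satisfiable in a countable
admissible model is satisfiable in $X$.
\end{theorem}

\begin{proof}
Let $M$ be the model. By lemma~\ref{lem:partition}, partition $X$ into non-empty open
sets $U_w$ ($w\in W$). Apply theorem~\ref{thm:local} to each subspace $U_w$ and world
$w$, obtaining a labelling and a point $c_w$. The combined labelling of $X$ is exact,
by parts 1 and 2 and admissibility. It satisfies $\lab{\did\varphi}=\did\lab\varphi$
by part 3, as the $U_w$ are open. Now use lemma~\ref{lem:truth}(1).
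\end{proof}

Combining this with lemmas~\ref{lem:fs} and~\ref{lem:cons}, we obtain:

\begin{corollary}\label{cor:noncompact}
Over every non-compact 0-dimensional dense-in-itself metric space, $\Ld$ is compact,
and KD4U, S4U and \kud\ are sound and strongly complete.
\end{corollary}

\section{Cantor set}

By Brouwer's theorem \cite[\S30]{Wil}, any two compact 0-dimensional
dense-in-themselves metric spaces are homeomorphic. So just one space remains, the
middle-thirds Cantor set $C$, and we are free to choose a copy of it to suit the
Kripke model.

\begin{theorem}\label{thm:cantor}
Every set of $\Lb$-formulas satisfiable in a countable admissible model is satisfiable
in the Cantor set.
\end{theorem}

\begin{proof}
Let $M=(W,R,h)$ be the model, with $t$ and $S$ as in \S\ref{ss:logic}. We may take
$W=\omega$.

\medskip\noindent\emph{Step 1: the space.} The clopen sets
$C_w=C\cap[2/3^{w+1},1/3^w]$ ($w<\omega$) partition $C\setminus\{0\}$. In the product
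$S\times C$, put
\[
U_w=\{t(w)\}\times C_w,\qquad Y=\cl\bigcup_{w<\omega}U_w.
\]
The clopen set $S\times C_w$ meets $\bigcup_vU_v$ in the closed set $U_w$. So
$U_w=Y\cap(S\times C_w)$, and $U_w$ is open in $Y$. The space $Y$ is compact,
metrisable and 0-dimensional. It is dense in itself, because the $U_w$ are and their
union is dense. Hence $Y$ is homeomorphic to $C$.

A point of $Y$ outside all the $U_w$ has the form $(\Gamma,0)$, and is the limit of a
sequence of points in the $U_w$. So there are worlds $w_k$ ($k<\omega$) with
\begin{equation}\label{e:seq}
w_k\to\infty\quad\text{and}\quad t(w_k)\to\Gamma.
\end{equation}
Every neighbourhood of $(\Gamma,0)$ then includes $U_{w_k}$ for all large $k$.

\medskip\noindent\emph{Step 2: labels.} Label each $U_w$ by theorem~\ref{thm:local}
for the world $w$, with distinguished point $c_w$. Label each remaining point
$(\Gamma,0)$ by $\Gamma$. By \eqref{e:seq}, each formula in such a $\Gamma$ is true at
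infinitely many worlds. So, as in theorem~\ref{thm:noncompact}, the labelling is exact.

\medskip\noindent\emph{Step 3: verification.} By lemma~\ref{lem:truth}(2), it is enough
to show that $\lab{\Diamond\varphi}=\cl\lab\varphi$. The two sets agree on each open
set $U_w$, by theorem~\ref{thm:local}(3). Moreover,
\begin{equation}\label{e:meet}
U_w\text{ meets }\lab\varphi\iff\Diamond\varphi\in t(w).
\end{equation}
Here $\Rightarrow$ is by parts 1 and 2 of that theorem. For $\Leftarrow$, we have
$c_w\in\lab{\Diamond\varphi}$, so $c_w\in\cl\lab\varphi$, and $U_w$ is a neighbourhood
of $c_w$.

Now consider $y=(\Gamma,0)\in Y$, with $w_k$ as in \eqref{e:seq}. If
$\Diamond\varphi\in\Gamma$, then $\Diamond\varphi\in t(w_k)$ for all large $k$. For
these $k$, the set $U_{w_k}$ meets $\lab\varphi$ by \eqref{e:meet}. So
$y\in\cl\lab\varphi$.

If $\Diamond\varphi\notin\Gamma$, then
$\{(\Delta,r)\in Y:\Diamond\varphi\notin\Delta\}$ is an open neighbourhood of $y$. It
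consists of sets $U_w$ with $\Diamond\varphi\notin t(w)$, which miss $\lab\varphi$ by
\eqref{e:meet}, and of points $(\Delta,0)$ with $\varphi\notin\Delta$. So
$y\notin\cl\lab\varphi$.
\end{proof}

Theorems~\ref{thm:noncompact} and~\ref{thm:cantor}, with lemmas~\ref{lem:fs}
and~\ref{lem:cons}, now give:

\begin{corollary}\label{cor:all}
Over every 0-dimensional dense-in-itself metric space, $\Lb$ is compact, and S4U and
\kud\ are sound and strongly complete.
\end{corollary}

\section{Conclusion}

The proof also shows that all non-compact 0-dimensional dense-in-themselves metric
spaces satisfy the same sets of $\Ld$-formulas, namely those satisfiable in countable
admissible models. So they have the same logic in $\Ld$ and in each of its
sublanguages. This answers the questions about compactness and about dependence on the
space in \cite[problem 6.2]{GH}.

For example, Kudinov and Shehtman \cite{KS} showed that the $\LL^{\bdf}_{[d]}$-logic of
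a separable 0-dimensional dense-in-itself metric space is their system DT$_1$. Applying
this to the rationals, we see that DT$_1$ is sound and strongly complete over every
non-compact 0-dimensional dense-in-itself metric space, separable or not.

We have not addressed axiomatisation with the counting modalities, which is also asked
for in \cite{GH}. Part of it now reduces to a question about Kripke semantics.

\begin{problem}
Give explicit axioms for the $\Lb$- and $\Ld$-logics of admissible models. By our
results, the first is the $\Lb$-logic of every 0-dimensional dense-in-itself metric
space, and the second is the $\Ld$-logic of every non-compact one.
\end{problem}

\end{document}
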